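\documentclass[prd,aps,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Inelastic final-state interaction with any number of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the final-state interaction relation $A=SA^*$ for any number of coupled channels when only part of the strong $S$-matrix is known. Given the elastic elements $S_{jj}$ and decay rates of $m$ channels, and the total rate, we find the necessary and sufficient condition on the $m$ strong phases. For $m=1$ it is the inequality of {\L}ukaszuk. For $m\geq2$ it is strictly stronger, and for $m=2$ it is a closed formula that contains the known two-channel solution. Every combination of phases is allowed if each channel's share of the rate is at most $(\sqrt2-1)(1-|S_{jj}|)$, and the constant $\sqrt2-1$ cannot be raised. We then replace the approximation of one dominant inelastic channel by the exact range of the phase, and obtain the exact region of the CP-violating rate differences. For $B\to K\pi$ fed by charmed-meson pairs, neglected channels with one third of the $K\pi$ rate are already enough to permit any phase.
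\end{abstract}

\maketitle

\section{Introduction}

Unitarity and time reversal fix the phase of a decay amplitude when the final state scatters elastically \cite{Watson}. Beyond that limit the final-state interaction (FSI) has mostly been treated with two channels \cite{Don} or statistically \cite{CS,SW}. Suzuki \cite{Suzuki} solved the general two-channel problem. He found no compact solution for three channels and proposed instead to keep one dominant inelastic channel and drop the rest. The restriction persists in charm physics. Franco, Mishima and Silvestrini found no significant constraint in the general multichannel case \cite{FMS}, and the recent bounds of Pich, Solomonidi and Vale Silva assume two channels \cite{PSV}.

The closest result valid for any number of channels comes from form factors. {\L}ukaszuk bounded the phase in one channel by its elasticity and its share of the total rate \cite{Luk,EL}, and the bound remains in use for the pion form factor \cite{CHS}.\footnote{According to Ref.~\cite{EL}, similar relations were obtained in a coupled-channel approach in Ref.~\cite{Babelon}, which we know only through that citation.} The form-factor bootstrap expresses this kind of constraint as positivity of a Gram matrix \cite{KKP}. With several channels, however, that matrix contains the off-diagonal elements of $S$, which are the least known.

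In this paper we eliminate the unknown elements exactly. Our main result is the allowed region of $m$ strong phases when only elastic scattering and decay rates are given, Eqs.~(\ref{main}) and (\ref{integral}). From it we derive a closed solution for $m=2$, a sum rule, and the sharp threshold below which elastic scattering gives no information. To our knowledge these joint constraints are new. We next solve the problem of Ref.~\cite{Suzuki} without truncation, extend the analysis to two decay operators, and give numerical examples.

\section{Framework and input}

We consider one $T$-even decay operator and one sector of final states with fixed conserved quantum numbers. The channels form an orthonormal basis of the sector and may be infinite in number. We normalize the amplitudes so that $\Gamma_j=|A_j|^2$ is the partial rate. With the standard phase convention, unitarity and time reversal give \cite{SW,Suzuki}
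\begin{equation}
 SS^\dagger=1,\qquad S^T=S,\qquad A=SA^* . \label{FSI}
\end{equation}

We select $m$ channels with nonzero rates and call all others \emph{hidden}. With $\Gamma$ the total rate into the sector and $\Gamma_0$ the hidden rate, the shares are
\begin{equation}
 b_j=\Gamma_j/\Gamma,\qquad b_0+b_1+\cdots+b_m=1 .
\end{equation}
We write
\begin{equation}
 S_{jj}=\eta_je^{2i\chi_j},\qquad \eta_j=1-\epsilon_j,\qquad
 A_j=|A_j|e^{i\Delta_j},\qquad \phi_j=\Delta_j-\chi_j .
\end{equation}
The angle $\phi_j$ is the departure from Watson's theorem and matters only modulo $\pi$.

From now on we absorb the phases $\Delta_j$ of all channels into $S$ by $S_{ij}\to e^{-i\Delta_i}S_{ij}e^{-i\Delta_j}$. The new matrix is still symmetric and unitary. In terms of the real unit vector $a$ with components $|A_j|/\sqrt\Gamma$, the FSI relation and the diagonal elements become
\begin{equation}
 Sa=a,\qquad S_{jj}=z_j\equiv\eta_je^{-2i\phi_j}. \label{fixed}
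\end{equation}
We therefore seek the possible diagonals of a symmetric unitary matrix with a prescribed fixed vector. Without the symmetry and the fixed vector this is a classical problem, solved by Horn \cite{Horn}.

In our notation the inequality of {\L}ukaszuk \cite{Luk,EL} is
\begin{equation}
 \epsilon_j^2+4\eta_j\sin^2\phi_j\leq(1-\eta_j^2)\frac{1-b_j}{b_j},
 \qquad\text{equivalently}\qquad |z_j-b_j|\leq1-b_j . \label{Luk}
\end{equation}
The two-channel formula of Ref.~\cite{Suzuki} for $\sin^2\phi_1$ is Eq.~(\ref{Luk}) with the equality sign.

\section{Dynamical input}

Our first input consists of the shares $b_j$ and the elastic parameters $\eta_j,\chi_j$ of the selected channels. We call $(z_1,\ldots,z_m)$ \emph{allowed} if some symmetric unitary $S$, with any number of hidden channels, satisfies Eq.~(\ref{fixed}). Leaving this number free is appropriate whenever multibody states are open. An upper bound on $\Gamma_0$ can be used in place of its value, since any excess can be assigned to a decoupled channel.

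The problem reduces to $m+1$ dimensions. Make a real rotation of the hidden channels so that the hidden part of $a$ lies in a single channel, labeled $0$. If $b_0=0$, add a decoupled channel for this purpose. Then $a=(\sqrt{b_0},\ldots,\sqrt{b_m})$. The block $C$ of $S$ in the channels $0,\ldots,m$ is a contraction, meaning that its operator norm obeys $\|C\|\leq1$, and it satisfies $Ca=a$.

Any contraction with $Ca=a$ also has $C^\dagger a=a$, because $\|C^\dagger a-a\|^2=\|C^\dagger a\|^2-1\leq0$. Hence
\begin{equation}
 C=aa^T+QXQ,\qquad Q=1-aa^T,\qquad\|X\|\leq1 . \label{ball}
\end{equation}
Conversely, take any matrix of this form. Replacing $X$ by $(X+X^T)/2$ makes it symmetric without changing its diagonal. Appendix A completes it to a symmetric unitary $S$ with $Sa=a$. The allowed $z_j$ are thus exactly the diagonal elements of the matrices (\ref{ball}), and they form a compact convex set.

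Such a set is determined by the maxima of linear functions on it. Let $W=\mathrm{diag}(0,w_1,\ldots,w_m)$ with complex $w_j$. Then $\sum_jw_j(z_j-b_j)=\mathrm{tr}(QWQX)$. The maximum of its real part over $\|X\|\leq1$ is the sum of the singular values of $QWQ$. This matrix annihilates $a$, so we regard it as an $m\times m$ matrix on $a^\perp$, with singular values $\sigma_1,\ldots,\sigma_m$. The phases are allowed if and only if
\begin{equation}
 \re\sum_{j=1}^mw_j\big(\eta_je^{-2i\phi_j}-b_j\big)\leq h(w)\equiv\sum_{k=1}^m\sigma_k
 \quad\text{for all }w . \label{main}
\end{equation}
For $m=1$ we have $h=(1-b_1)|w_1|$ and recover Eq.~(\ref{Luk}). It remains to compute $h$ for $m\geq2$.

\section{Final-state interaction of many coupled channels}

We can find the characteristic polynomial of the $\sigma_k^2$ for every $m$. For $t>0$ consider
\begin{equation}
 K=\begin{pmatrix}t&W\\-W^*&t\end{pmatrix},\qquad
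 K^{-1}=\begin{pmatrix}tG&-WG\\W^*G&tG\end{pmatrix},\qquad G=(t^2+WW^*)^{-1}.
\end{equation}
Its determinant is $t^2\prod_j(t^2+|w_j|^2)$. Its block on $a^\perp\oplus a^\perp$ has determinant $\prod_k(t^2+\sigma_k^2)$. By Jacobi's identity, the determinant of a diagonal block of $K$ equals $\det K$ times that of the complementary block of $K^{-1}$. Here the complementary block is $2\times2$, with basis $(a,0)$ and $(0,a)$. It follows that
\begin{equation}
 \prod_{k=1}^m\frac{t^2+\sigma_k^2}{t^2+|w_k|^2}=F(t)\equiv
 \bigg(b_0+\sum_{j=1}^m\frac{b_jt^2}{t^2+|w_j|^2}\bigg)^2
 +\bigg|\sum_{j=1}^m\frac{b_jtw_j}{t^2+|w_j|^2}\bigg|^2 . \label{F}
\end{equation}

\subsection{Case of two selected channels}

For $m=2$ the $w_j$ can be eliminated. Define
\begin{equation}
 \zeta_j=\frac{\eta_je^{-2i\phi_j}-b_j}{1-b_j},\qquad \omega_j=(1-b_j)w_j,\qquad
 g^2=\frac{b_1b_2}{(1-b_1)(1-b_2)},
\end{equation}
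so that $1-g^2=b_0/[(1-b_1)(1-b_2)]$. The limit $t\to0$ of Eq.~(\ref{F}) gives $\sigma_1\sigma_2=b_0|w_1w_2|$. We also have $\sigma_1^2+\sigma_2^2=\sum_{ij}Q_{ij}^2w_iw_j^*$. Combining the two,
\begin{equation}
 h^2=g^2|\omega_1+\omega_2|^2+(1-g^2)\big(|\omega_1|+|\omega_2|\big)^2 .
\end{equation}
By the Schwarz inequality, this $h$ is also the maximum of $\re\sum_j\omega_j\zeta_j$ on the compact convex set
\begin{equation}
 \zeta_j=gu+\sqrt{1-g^2}\,v_j,\qquad |u|^2+|v_j|^2\leq1\qquad(j=1,2),
\end{equation}
with complex $u$ and $v_j$. This set is therefore the allowed region. Eliminating $v_j$ leaves
\begin{equation}
 |u-g\zeta_j|^2\leq(1-g^2)(1-|\zeta_j|^2),\qquad|\zeta_j|\leq1 .
\end{equation}
A common $u$ exists precisely when these two disks meet. The two phases are thus allowed if and only if $|\zeta_1|\leq1$, $|\zeta_2|\leq1$ and
\begin{equation}
 \sqrt{b_1b_2}\,|\zeta_1-\zeta_2|\leq
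 \sqrt{b_0}\Big(\sqrt{1-|\zeta_1|^2}+\sqrt{1-|\zeta_2|^2}\Big). \label{pair}
\end{equation}

The conditions $|\zeta_j|\leq1$ are Eq.~(\ref{Luk}). Equation (\ref{pair}) ties the two phases together without any knowledge of $S_{12}$. At $b_0=0$ it forces $\zeta_1=\zeta_2=\zeta$. The $2\times2$ block of $S$ then has eigenvalues $1$ and $\zeta$, and the two-channel model of Ref.~\cite{Suzuki} is the case $|\zeta|=1$.

The result is simplest for $b_1=b_2=b$ and $\eta_1=\eta_2=\eta>0$, with $b_0=1-2b>0$. Put $\delta=\phi_1-\phi_2$. Equation (\ref{pair}) and concavity of the square root give
\begin{equation}
 2b\eta|\sin\delta|\leq\sqrt{b_0}\sum_{j=1,2}\sqrt{b_0-\eta^2+2b\eta\cos2\phi_j}
 \leq2\sqrt{b_0\big(b_0-\eta^2+2b\eta|\cos\delta|\big)} .
\end{equation}
Squaring and using $b^2+b_0=(b+b_0)^2$, we obtain $\eta(b+b_0)\leq b_0+b\eta|\cos\delta|$, or
\begin{equation}
 1-|\cos(\phi_1-\phi_2)|\leq\frac{b_0}{b}\,\frac{1-\eta}{\eta}. \label{equal}
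\end{equation}
All steps are reversible for $\phi_1=-\phi_2$ and $|\delta|\leq\pi/2$, so every difference obeying Eq.~(\ref{equal}) occurs.

\subsection{General number of selected channels}

Take the logarithm of Eq.~(\ref{F}) and integrate with
$\int_0^\infty dt\,\ln[(t^2+\sigma^2)/(t^2+|w|^2)]=\pi(\sigma-|w|)$.
This device goes back to Coulson's formula for sums of molecular energy levels \cite{Coulson}. We find
\begin{equation}
 h(w)=\sum_{j=1}^m|w_j|+\frac1\pi\int_0^\infty dt\,\ln F(t). \label{integral}
\end{equation}
Equations (\ref{main}), (\ref{F}) and (\ref{integral}) are the general solution. They contain no off-diagonal element of $S$, and the hidden channels enter only through $b_0$. Each $w$ gives an inequality that can be saturated, and together these inequalities are sufficient.

The integral is elementary if all $|w_j|=1$. With $\mu=\sum_jb_jw_j$ we then have
\begin{equation}
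 F=\frac{(t^2+b_0)^2+t^2|\mu|^2}{(t^2+1)^2},\qquad h=m-2+\sqrt{4b_0+|\mu|^2}. \label{unimod}
\end{equation}
Indeed, the numerator is $(t^2+\sigma^2)(t^2+\sigma'^2)$ with $(\sigma+\sigma')^2=4b_0+|\mu|^2$. The choice $w_j=e^{2i\phi_j}$ gives a sum rule,
\begin{equation}
 \sum_{j=1}^m\epsilon_j\geq2-\re\mu-\sqrt{4b_0+|\mu|^2},\qquad
 \mu=\sum_{j=1}^mb_je^{2i\phi_j}. \label{sumrule}
\end{equation}

To compare with Eq.~(\ref{Luk}), let many channels with small shares exhaust the rate, and let $\mu$ be real and positive. Equation (\ref{Luk}) is satisfied with $\epsilon_j=2b_j\sin^2\phi_j+O(b_j^2)$. The sum rule requires $\sum_j\epsilon_j\geq4\sum_jb_j\sin^2\phi_j$, which is twice as much inelasticity.

The general solution is also stronger than all pair conditions together. Take $b_1=b_2=b_3=\frac13$ and $\zeta_j=\rho e^{2\pi ij/3}$ with $\rho>0$. Equation (\ref{pair}), applied to each pair with the third channel hidden, permits $\rho\leq2/\sqrt5$. Equations (\ref{main}) and (\ref{unimod}) with $w_j=e^{-2\pi ij/3}$ require $\rho\leq\frac12$.

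\subsection{Threshold for arbitrary phases}

We now ask when elastic scattering says nothing about the phases. A single phase is unrestricted by Eq.~(\ref{Luk}) when $b_j\leq\epsilon_j/2$. This does not make the phases jointly unrestricted. The correct statement, for any $m$ and $b_0$, is that \emph{every combination of phases is allowed if}
\begin{equation}
 b_j\leq(\sqrt2-1)\,\epsilon_j\qquad(j=1,\ldots,m), \label{threshold}
\end{equation}
\emph{and no larger constant has this property.}

In Appendix B we construct, for each $w$, a matrix $C$ of the form (\ref{ball}) such that
\begin{equation}
 \re(w_jC_{jj})\geq|w_j|\big[1-(1+\sqrt2)b_j\big]\qquad(j=1,\ldots,m). \label{key}
\end{equation}
Under Eq.~(\ref{threshold}) the right-hand side is at least $|w_j|\eta_j$. Whatever the phases, we then have
\begin{equation}
 \re\sum_jw_j(z_j-b_j)\leq\re\sum_jw_j(C_{jj}-b_j)\leq h(w),
\end{equation}
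so Eq.~(\ref{main}) holds.

Three channels show that the constant is the best possible. Let $p=1/\sqrt2$ and $q=1-p$, and take
\begin{equation}
 (b_1,b_2,b_3)=\Big(\frac p2,\frac p2,q\Big),\qquad
 (\phi_1,\phi_2,\phi_3)=\Big(\frac\pi2,\frac\pi2,0\Big),\qquad\epsilon_j=cb_j .
\end{equation}
Choose $w=(-p,-p,q)$. The matrix $QWQ$ has the eigenvalue $-p$ on $(1,-1,0)$ and vanishes on $(\sqrt{q/2},\sqrt{q/2},-\sqrt p)$ and on channel $0$. Hence $h=p$. The left-hand side of Eq.~(\ref{main}) is $3p-c(p^2+q^2)$. These phases are therefore forbidden whenever
\begin{equation}
 c<\frac{2p}{p^2+q^2}=1+\sqrt2=\frac1{\sqrt2-1}.
\end{equation}

\section{Multichannel problem without truncation}

The truncated approximation of Ref.~\cite{Suzuki} uses a different input, namely $S_{11}$, the magnitude of one transition element, and a ratio of rates. We solve this problem with any number of known transitions. Let $m\geq2$, and let $\eta_1>0$, $\chi_1$, the shares, and $\kappa_j=|S_{1j}|$ for $2\leq j\leq m$ be given. Unitarity fixes the total coupling $\kappa_0$ of channel 1 to the hidden channels. Define
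\begin{equation}
 \kappa_0^2=1-\eta_1^2-\sum_{j=2}^m\kappa_j^2,\qquad
 \ell_j=\kappa_j\sqrt{b_j/b_1}\qquad(j=0,2,\ldots,m).
\end{equation}
The first row of Eq.~(\ref{fixed}) is
\begin{equation}
 1-z_1=\sum_{j=2}^mS_{1j}\frac{a_j}{a_1}+\sum_{k\,\rm hidden}S_{1k}\frac{a_k}{a_1}. \label{row}
\end{equation}
The terms of the first sum have lengths $\ell_j$. The second sum has length at most $\ell_0$ by the Schwarz inequality, and two hidden channels suffice to reach any point of that disk. As the phases of the $S_{1j}$ and the hidden elements vary, the right-hand side fills the annulus with radii
\begin{equation}
 L_+=\ell_0+\sum_{j=2}^m\ell_j,\qquad L_-=\max\Big(0,\;2\max_{2\leq j\leq m}\ell_j-L_+\Big).
\end{equation}
Since $|1-z_1|^2=\epsilon_1^2+4\eta_1\sin^2\phi_1$, Eq.~(\ref{row}) can be satisfied if and only if
\begin{equation}
 \frac{L_-^2-\epsilon_1^2}{4(1-\epsilon_1)}\leq\sin^2(\Delta_1-\chi_1)\leq
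 \frac{L_+^2-\epsilon_1^2}{4(1-\epsilon_1)} . \label{range}
\end{equation}

The other rows of the FSI relation impose nothing further on these data. Appendix A shows that every normalized row obeying Eq.~(\ref{row}) is the first row of a symmetric unitary matrix of the same size with $Sa=a$. Equation (\ref{range}) is therefore the exact range of the phase.

In particular, setting $\kappa_0=b_0=0$ gives the exact range in the closed model of $m$ channels. For three channels $L_\pm=|\ell_2\pm\ell_3|$. For $m=2$ with hidden channels, Eq.~(\ref{range}) reads
\begin{equation}
 \bigg|\sqrt{\epsilon_1^2+4\eta_1\sin^2\phi_1}-\kappa_2\frac{|A_2|}{|A_1|}\bigg|
 \leq\sqrt{(1-\eta_1^2-\kappa_2^2)\frac{\Gamma_0}{\Gamma_1}} . \label{error}
\end{equation}
The truncated formula of Ref.~\cite{Suzuki} sets the left-hand side to zero. Equation (\ref{error}) is the best possible bound on its error.

\section{Two decay operators}

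Direct CP violation involves two $T$-even operators whose amplitudes $T$ and $P$ obey Eq.~(\ref{FSI}) with the same $S$. The decay and its CP conjugate have amplitudes $\lambda_TT+\lambda_PP$ and $\lambda_T^*T+\lambda_P^*P$. The rate differences are
\begin{equation}
 d_j=\Gamma_j-\overline\Gamma_j=-4J\,\im(T_j^*P_j),\qquad J=\im(\lambda_T^*\lambda_P).
\end{equation}
The solutions of Eq.~(\ref{FSI}) form a real vector space with real inner products, since $T^\dagger P=(ST^*)^\dagger SP^*=T^TP^*$. Only the part $P_\perp$ of $P$ orthogonal to $T$ contributes to $d_j$. The natural scale of the $d_j$ is the inclusive quantity $D=4|J|\,\|T\|\,\|P_\perp\|$, which we take to be nonzero.

Suppose first that the whole selected block of $S$ is known, along with the selected $T_j$ and $\|T\|$. Define $a$ and the rephased $S$ from $T$ as in Sec.~II. With $e_j$ the unit vector of channel $j$, the vector $n_j=\frac i2(e_j-Se_j)$ solves Eq.~(\ref{FSI}) and satisfies
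\begin{equation}
 n_j^\dagger P=\im P_j,\qquad n_j^\dagger T=0,\qquad
 n_i^\dagger n_j=\tfrac12(\delta_{ij}-\re S_{ij}).
\end{equation}
Thus $d_j=-4J\|T\|a_j\,n_j^\dagger P_\perp$. The Schwarz inequality gives, for all real $x_j$,
\begin{equation}
 \bigg(\sum_{j=1}^mx_jd_j\bigg)^2\leq\frac{D^2}2\sum_{i,j=1}^mx_ix_j\sqrt{b_ib_j}\,(\delta_{ij}-\re S_{ij}). \label{ellipsoid}
\end{equation}
This is an ellipsoid in the $d_j$, namely the image of the ball of radius $\|P_\perp\|$ in the real span of the $n_j$. Every point of it is attained, because any unused norm of $P_\perp$ can be placed in a decoupled hidden channel.

For $x_j=1$, Eq.~(\ref{ball}) turns the right-hand side into $\frac12D^2b_0(1-\re C_{00})\leq D^2b_0(1-b_0)$. At $b_0=0$ we recover the CPT relation $\sum_jd_j=0$ \cite{Wolf}, whose two-channel form is used in Ref.~\cite{PSV}. For $b_0>0$, Eq.~(\ref{ellipsoid}) states exactly how far hidden channels can spoil that relation.

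Suppose next that only the $\eta_j$ are known. Let $\hat T$ and $\hat P$ be the unit vectors along $T$ and $P_\perp$, and put
\begin{equation}
 \tau_j=\hat T_j-S_{jj}\hat T_j^*=\sum_{k\neq j}S_{jk}\hat T_k^*,\qquad
 \pi_j=\hat P_j-S_{jj}\hat P_j^*=\sum_{k\neq j}S_{jk}\hat P_k^* .
\end{equation}
Bessel's inequality gives $|\tau_j|^2+|\pi_j|^2\leq1-\eta_j^2$. Since $2i\,\im(\hat T_j^*\hat P_j)=\hat T_j^*\pi_j-\hat P_j^*\tau_j$, we have $d_j^2\leq\frac14D^2(1-\eta_j^2)(|\hat T_j|^2+|\hat P_j|^2)$. Summing over all channels with $\eta_j<1$, we obtain
\begin{equation}
 \sum_j\frac{(\Gamma_j-\overline\Gamma_j)^2}{1-\eta_j^2}\leq\frac{D^2}2 . \label{CPsum}
\end{equation}
With exactly two coupled channels, $\hat T$ and $\hat P$ are the columns of a unitary matrix. Then $|\hat T_j^*\pi_j-\hat P_j^*\tau_j|=|S_{12}|$, and Eq.~(\ref{CPsum}) is an equality. At fixed $D$, additional channels can never raise this sum above its two-channel value.

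\section{Numerical exercise}

We begin with $B\to K\pi$ in isospin $\frac12$, fed by $D^*D_s^*$. The central values of Ref.~\cite{Suzuki} are $\epsilon_1=0.5$, $\ell_2=1$ and $\kappa_2^2\ll1$. The truncated formula then gives $|\phi_1|=38^\circ$. In the exact solution $\ell_0^2\simeq0.75\,\Gamma_0/\Gamma_1$, and
\begin{equation}
 \begin{array}{ll}
 29^\circ\leq|\phi_1|\leq47^\circ&\quad\text{for }\Gamma_0/\Gamma_1=0.03,\\
 \phantom{2}0^\circ\leq|\phi_1|\leq90^\circ&\quad\text{for }\Gamma_0/\Gamma_1\gtrsim1/3 .
 \end{array}
\end{equation}
Even if all other charmed channels decouple from $K\pi$, $\Gamma_0$ includes every other charmless state that the same operator produces in this sector. It would be surprising if their sum were below one third of $\Gamma_1$. A better value of $|S_{12}|$ will therefore not determine the phase. A narrow prediction needs a separate assumption that the hidden terms cancel, such as the one made in Ref.~\cite{Suzuki}.

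More elastic data are unlikely to help. The Pomeron estimates of Ref.~\cite{Suzuki} give $\epsilon_j$ between $0.45$ and $0.56$ for $K\overline K$, $K\pi$ and $\pi\pi$. By Eq.~(\ref{threshold}), any collection of channels with such inelasticities has jointly arbitrary phases if each carries less than $18\%$ of the rate in its sector.

The constraints become strong when a few channels carry much of the rate. Table~\ref{tab} compares Eq.~(\ref{equal}) with Eq.~(\ref{Luk}) applied to each channel, which gives $\cos2\phi_j\geq(\eta^2-b_0)/(2b\eta)$. The example is modeled on the isoscalar $D\to\pi\pi$ and $K\overline K$ amplitudes, whose magnitudes are nearly equal \cite{PSV}. The value $\eta=0.95$ is that of the two-channel scenario of Ref.~\cite{FMS}. The hidden shares are illustrative, and the table is not a fit to data.

\begin{table}[h]
\caption{Largest allowed $|\phi_1-\phi_2|$, modulo $180^\circ$, for two channels with equal shares and equal elasticities.\label{tab}}
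\begin{tabular}{cccc}
\hline\hline
\quad$\eta$\quad&\quad$b_0$\quad&\quad{\L}ukaszuk, Eq.~(\ref{Luk})\quad&\quad Exact, Eq.~(\ref{equal})\quad\\
\hline
0.95&0.50&$32^\circ$&$27^\circ$\\
0.95&0.10&$20^\circ$&$8.8^\circ$\\
0.95&0.02&$19^\circ$&$3.8^\circ$\\
0.50&0.10&$71^\circ$&$39^\circ$\\
0.50&0.02&$62^\circ$&$16^\circ$\\
\hline\hline
\end{tabular}
\end{table}

\section{Comment and discussion}

The number of parameters in $S$ grows quadratically with the number of channels, but this does not prevent a solution. For the inputs considered here the unknown parameters can be eliminated, and the hidden channels act only through inclusive rates. Equations (\ref{main}), (\ref{range}) and (\ref{ellipsoid}) are sufficient as well as necessary. No argument based on unitarity and time reversal at one energy can improve them without further input. The phase constraints apply equally to timelike form factors, for which the total rate is a spectral function.

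The results have limits. An allowed point is realized by some $S$-matrix, which need not be that of QCD. We have used neither crossing nor analyticity, so dispersive methods \cite{PSV,KKP,Heuser} can narrow the regions. For $m\geq3$ the solution of Sec.~IV is an explicit family of inequalities and not a single one. In a model that forbids hidden channels altogether, those inequalities remain necessary but are in general not sufficient. Finally, an application needs an upper bound on the inclusive rate in the relevant sector. For charm decays this makes the isoscalar $0^{++}$ part of the multipion rate a useful quantity to measure, even if multipion scattering remains unknown.

\appendix

\section{Completion of the $S$-matrix}

Let $C$ be a symmetric matrix of the form (\ref{ball}). We use the unitary dilation of Halmos \cite{Halmos}, with phases chosen to keep it symmetric:
\begin{equation}
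 S=\begin{pmatrix}C&i(1-CC^\dagger)^{1/2}\\ i(1-C^\dagger C)^{1/2}&C^\dagger\end{pmatrix}.
\end{equation}
It is unitary because $C(1-C^\dagger C)^{1/2}=(1-CC^\dagger)^{1/2}C$, and symmetric because $(CC^\dagger)^T=C^\dagger C$. It leaves $(a,0)$ fixed because $Ca=C^\dagger Ca=a$. Thus $2m+2$ channels realize every allowed point of Sec.~III.

For Sec.~V, let $a$ be a real unit vector in $n$ dimensions with $a_1<1$. Let $r$ be the proposed first row, a unit vector with $r^Ta=a_1$. We can write
\begin{equation}
 e_1=a_1a+\sqrt{1-a_1^2}\;v,\qquad
 r=a_1a+\sqrt{1-a_1^2}\,\big(\zeta v+\sqrt{1-|\zeta|^2}\,f_1\big),
\end{equation}
where $v$ is real and $a,v,f_1,\ldots,f_{n-2}$ is an orthonormal basis. For $n=2$ the $f_k$ are absent and $|\zeta|=1$. Define
\begin{equation}
 S=aa^T+\zeta vv^T+\sqrt{1-|\zeta|^2}\,(f_1v^T+vf_1^T)-\zeta^*f_1f_1^T+\sum_{k\geq2}f_kf_k^T .
\end{equation}
This has the form $VS_0V^T$, where $V$ is the unitary matrix of basis vectors and $S_0$ is symmetric and unitary. Hence $S$ is symmetric and unitary. Since $a$ and $v$ are real, $f_k^Ta=f_k^Tv=0$. It follows that $Sa=a$ and $Se_1=r$.

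\section{Proof of Eq.~(\ref{key})}

Write $w_j=|w_j|u_j$ with $|u_j|=1$, taking $u_j=1$ when $j=0$ or $w_j=0$. Let $U=\mathrm{diag}(u_0,\ldots,u_m)$. It suffices to find a contraction $R$ such that
\begin{equation}
 Ra=Ua,\qquad1-\re R_{jj}=b_jH_j,\qquad H_j\leq1+\sqrt2 .
\end{equation}
Then $C=U^\dagger R$ is a contraction with $Ca=a$. It has the form (\ref{ball}) and obeys Eq.~(\ref{key}).

Put $\nu=a^TUa$, $x=\re\nu$ and $s=\sqrt{1-|\nu|^2}$. If $s=0$, then $Ua=\nu a$, and $R=1-(1-\nu)aa^T$ gives $H_j=1-x\leq2$. For $s>0$ define
\begin{equation}
 \alpha=\frac{Ua-\nu a}s,\qquad\beta=\frac{\nu^*Ua-a}s,\qquad
 R=1-aa^T-\alpha\alpha^\dagger+Uaa^T+\xi\beta\alpha^\dagger .
\end{equation}
The pairs $(a,\alpha)$ and $(Ua,\beta)$ are orthonormal bases of the same plane. Therefore $Ra=Ua$, and $R$ is a contraction for any $|\xi|\leq1$. Using
\begin{equation}
 |u_j-\nu|^2=1+|\nu|^2-2\re(\nu u_j^*),\qquad
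 (\nu^*u_j-1)(u_j^*-\nu^*)=2\nu^*-\nu^{*2}u_j-u_j^*,
\end{equation}
we find
\begin{equation}
 s^2H_j=2-2\re(\xi\nu^*)+\re\big[u_j^*(\xi+\xi^*\nu^2-2\nu-s^2)\big]. \label{H}
\end{equation}
We choose $\xi$ according to the sign of $|\nu|^2+x$.

If $|\nu|^2+x\geq0$, then $\gamma\equiv s^2/|1+\nu|^2\leq1$. Take $\xi=(1+\nu)/(1+\nu^*)$, for which $|\xi|=1$ and $\xi-\nu=s^2/(1+\nu^*)$. We obtain
\begin{equation}
 2-2\re(\xi\nu^*)=s^2(1+\gamma),\qquad\xi+\xi^*\nu^2-2\nu=\xi^*(\xi-\nu)^2=s^2\gamma .
\end{equation}
Hence $H_j=1+\gamma-(1-\gamma)\re u_j\leq2$.

If $|\nu|^2+x<0$, take
\begin{equation}
 \xi=\frac{1+2\nu-\nu^2}{1+|\nu|^2},\qquad\text{for which}\qquad
 |\xi|^2-1=\frac{4(1-x)(|\nu|^2+x)}{(1+|\nu|^2)^2}<0 .
\end{equation}
Now $\xi+\xi^*\nu^2=s^2+2\nu$, so the last term of Eq.~(\ref{H}) vanishes. Also $1-\re(\xi\nu^*)=s^2(1-x)/(1+|\nu|^2)$. Therefore
\begin{equation}
 H_j=\frac{2(1-x)}{1+|\nu|^2}\leq\frac{2(1-x)}{1+x^2}
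 =(1+\sqrt2)\bigg[1-\frac{(x+\sqrt2-1)^2}{1+x^2}\bigg]\leq1+\sqrt2,
\end{equation}
which completes the proof.

\end{document}
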